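\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\PSp}{PSp}
\DeclareMathOperator{\Mp}{Mp}
\DeclareMathOperator{\GMp}{GMp}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

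\title{The local Langlands correspondence for the\\ metaplectic similitude group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\GMp(2n)$ be the twofold covering of $\GSp(2n)$ over a $p$-adic field that extends the metaplectic group. We partition its irreducible genuine representations into L-packets, and we determine the internal structure of every packet when $n$ or $p$ is odd. For even $n$ the answer is not the expected one: the members of a packet correspond to projective representations of the component group, for a cocycle which is non-trivial in general. We start from the action of similitudes on the L-packets of $\Mp(2n)$, which Gan--Savin and W.-W.~Li obtained by varying the additive character. The new ingredient is a formula for the commutator of two similitudes acting on one representation.
\end{abstract}

{\scriptsize
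\begin{tabular}{ll}
\textbf{MSC (2020)} & Primary 22E50; Secondary 11F70 \\
\textbf{Keywords} & covering group, symplectic similitudes, local Langlands correspondence
\end{tabular}}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\subsection{Overview}
Let $W$ be a symplectic space of dimension $2n$ over a finite extension $F$ of $\mathbb{Q}_p$. Conjugation by similitudes lifts to the metaplectic group $\Mp(W)$, and this produces a Brylinski--Deligne covering
\[ 1\to\{\pm1\}\to\GMp(W)\to\GSp(W)\to1. \]
For $n=1$ it is the covering of $\GL(2,F)$ on which Flicker \cite{Fl} realized the Shimura correspondence. Its dual group \cite{We,GG} is
\[ \GSp(2n,\CC)\quad(n\text{ odd}),\qquad\PSp(2n,\CC)\times\CC^\times\quad(n\text{ even}). \]

Weissman \cite{We} conjectured that the irreducible genuine representations of a covering group fall into finite packets indexed by L-parameters. By analogy with linear groups, one also expects the members of a packet to be labeled by irreducible representations of a component group. This strong form underlies the conjecture of Gao--Shahidi--Szpruch \cite[Conjecture 1.3]{GSS} on restriction to the derived group.

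For $\Mp(W)$ the correspondence is due to Gan--Savin \cite{GS}. For general coverings, the known results concern particular classes, such as split tori and unramified representations \cite{We,GG} or, recently, depth-zero supercuspidal representations \cite{LZ}. Shi--Zhao \cite{SZ} study the packets that are forced to be empty. For $\GMp(W)$, Szpruch \cite{Sz} analyzed the principal series and the restriction to $\Mp(W)$, and Patel--Prasad \cite{PP} found the multiplicities in this restriction when $n=1$. To our knowledge, no correspondence has been available for $n\geq2$.

We construct one, with no restriction on depth. The starting point is the idea of Li \cite{Li}: a change of additive character is a transport of structure by a similitude, so its effect on L-packets of $\Mp(W)$ is the action of $\GSp(W)$. Li finds that transfer factors change by a sign $(c,-1)^{n''}$ besides a spinor norm character. For odd $n$ this sign can be absorbed by the center of $\GMp(W)$. For even $n$ it cannot. It is then one of two sources of a $2$-cocycle on the component group.

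\subsection{Main results and proofs}
For an L-parameter $\phi:\LL_F\to\Sp(2n,\CC)$, let $\cS_\phi$ be the component group of its centralizer. We write $\pi(\phi,\eta)$ for the representation of $\Mp(W)$ attached to $\eta\in\cS_\phi^\vee$, in the normalization of \S\ref{sec:LLC}.

The odd case follows quickly from \cite{Sz} and the action of similitudes.

\begin{theorem}[= Theorem \ref{thm:odd}]
Let $n$ be odd. The irreducible genuine representations of $\GMp(W)$ are in bijection with the pairs $(\Phi,\xi)$, where
\begin{itemize}
\item $\Phi:\LL_F\to\GSp(2n,\CC)$ is an L-parameter whose similitude character is trivial on $-1$;
\item $\xi$ is a character of $\pi_0(Z_{\Sp(2n,\CC)}(\Phi))$ whose value at $-1$ is an explicit sign $s(\Phi)$, equal to $1$ for discrete $\Phi$.
\end{itemize}
\end{theorem}

For even $n$, a parameter is a pair $(\bar\phi,\chi)$, with $\bar\phi$ valued in $\PSp(2n,\CC)$ and $\chi$ a character of $F^\times$. We define its packet $\Pi_{\bar\phi,\chi}$ in \S\ref{sec:even}. The packet is empty unless $\bar\phi$ lifts to some $\phi:\LL_F\to\Sp(2n,\CC)$. Let $E_\phi\supset\cS_\phi$ be the component group of the preimage in $\Sp(2n,\CC)$ of the centralizer of $\bar\phi$.

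\begin{theorem}[= Theorem \ref{thm:even}]
Let $n$ be even and $p$ odd. There is a central extension $\hat E_\phi$ of $E_\phi$ by $\CC^\times$, split over $\cS_\phi$, with the following property. The packet $\Pi_{\bar\phi,\chi}$ is in bijection with the irreducible genuine representations $\Xi$ of $\hat E_\phi$ on which $-1$ acts by a prescribed sign, and
\[ \dim\Hom_{\Mp(W)}\bigl(\Pi(\Xi),\pi(\phi,\eta)\bigr)=\dim\Hom_{\cS_\phi}(\Xi,\eta). \]
\end{theorem}

The extension cannot be dispensed with.

\begin{corollary}[= Corollary \ref{cor:fail}]
Suppose that $n$ is even and $-1\notin F^{\times2}$, or that $n=2$ and $p$ is odd. There are discrete parameters for which the centralizer of $\bar\phi$ is abelian of order $2^n$, whereas $\Pi_{\bar\phi,\chi}$ has $2^{n-2}$ members.
\end{corollary}

Thus the strong form of the conjecture already fails for $\GMp(4)$. So does the restriction formula of \cite{GSS} (Remark \ref{rem:GSS}).

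Here is the plan of the proof. Clifford theory, used as in \cite{GK,HS} for $\mathrm{SL}(N)$, requires two pieces of information about a representation $\pi$ of $\Mp(W)$. The first is its stabilizer in $F^\times/F^{\times2}$, which is given by \cite{GS,Li}. The second is the commutator of the operators by which two elements of the stabilizer act on $\pi$. These references describe isomorphism classes only, so they do not give the commutator. Its computation, Theorem \ref{thm:kappa}, is the main work of this article. It has three steps:
\begin{itemize}
\item we follow the commutator through parabolic induction, and find an induction step that changes its sign;
\item we classify the parameters of the representations fixed by all similitudes;
\item we realize $\pi$ as a local component of an automorphic representation over a number field with two places isomorphic to $F$. At the second place the commutator is known by the first step, and at all other places it is trivial. A product formula concludes the proof.
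\end{itemize}
Determining a local sign from a product formula is a familiar method; see for instance \cite[Chapter 6]{Ar} and \cite{GI}.

One case remains incomplete. For $p=2$ and even $n$ we obtain the packets and the stabilizers, but not the commutator on non-cyclic stabilizers (Remark \ref{rem:two}). Like \cite{GS,GI}, our results rest on the endoscopic classification \cite{Ar,Mok}; the status of its inputs is discussed in the introduction of \cite{LiA}.

Section \ref{sec:review} recalls what we need about $\Mp(W)$, and \S\ref{sec:packets} constructs the packets. The commutator is computed in \S\S\ref{sec:induction}--\ref{sec:formula}. Section \ref{sec:structure} contains the construction of $\hat E_\phi$ and the examples.

\subsection{Conventions}
Let $q$ be the cardinality of the residue field of $F$ and $\varpi$ a uniformizer. Put $\Gamma:=F^\times/F^{\times2}$. The Hilbert symbol is $(\cdot,\cdot)$, and $\zeta_c:=(c,\cdot)$. Characters of $F^\times$ are also viewed as characters of the Weil group $W_F$ and of $\GL(N,F)$. Twisting by a character is written as a product.

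We put $\LL_F:=W_F\times\mathrm{SL}(2,\CC)$, and write $r(k)$ for the irreducible $k$-dimensional representation of $\mathrm{SL}(2,\CC)$. A representation $T$ of $\LL_F$ is \emph{$\Gamma$-stable} if $T\zeta_c\simeq T$ for all $c$. Its dimension is then even, as one sees from the determinant.

The L-group of $\GMp(W)$ splits \cite{GG}, and we take parameters with values in the dual group. Changing the splitting twists all parameters by one central character, which does not affect the structure of the packets.

\section{Review of metaplectic groups}\label{sec:review}
\subsection{Similitudes}
Fix a non-trivial additive character $\psi$ and a polarization $W=W^+\oplus W^-$. Let $g_c$ act as $1$ on $W^+$ and as $c\in F^\times$ on $W^-$. Conjugation by $g_c$ lifts uniquely to an automorphism $\alpha_c$ of $\Mp(W)$, and $\alpha_a\alpha_b=\alpha_{ab}$. We put
\[ \GMp(W):=\Mp(W)\rtimes F^\times, \]
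and still write $g_c$ for the elements of the second factor.

The preimage of the Siegel Levi subgroup $\GL(W^+)$ has a genuine unitary character $\chi_\psi$, given by Weil indices, which appears in the Schr\"odinger model. For $\tilde m$ above $m\in\GL(W^+)$ one has (see \cite{Sz})
\begin{equation}\label{eq:alpha}
\alpha_c(\tilde m)=(c,\det m)\,\tilde m.
\end{equation}

Let $m(x)\in\GL(W^+)$ be the scalar $x$, with a lift $\tilde m(x)$. The preimage $\tilde Z$ of the center of $\GSp(W)$ consists of the elements $\tilde m(x)g_{x^2}$. It commutes with $\Mp(W)$, because $\Sp(W)$ is perfect. The formula $\gamma(\tilde m(x)g_{x^2}):=\chi_\psi(\tilde m(x))$ defines a genuine character of $\tilde Z$. Hence $\tilde Z$ is abelian, and its genuine characters are the $\chi\gamma$ with $\chi$ a character of $F^\times$. By \eqref{eq:alpha},
\begin{equation}\label{eq:center}
(\chi\gamma)\circ\alpha_c=\chi\zeta_c^n\gamma.
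\end{equation}
The subgroup $H:=\tilde Z\cdot\Mp(W)$ is normal in $\GMp(W)$, with quotient $\Gamma$.

\subsection{The correspondence for $\Mp(W)$}\label{sec:LLC}
Write an L-parameter $\phi:\LL_F\to\Sp(2n,\CC)$ as
\[ \phi=\bigoplus_{\phi_i\in I(\phi)}m_i\phi_i\ \oplus\ Y\oplus Y^\vee, \]
where $I(\phi)$ is the set of its irreducible symplectic summands and $Y$ has no such summand. Put $d_i:=\frac12\dim\phi_i$. Then $\cS_\phi=\{\pm1\}^{I(\phi)}$, and we regard its characters as functions $\eta:I(\phi)\to\{\pm1\}$.

Let $\pi(\phi,\eta)$ be the representation that Gan--Savin attach to $\phi$ and to the character $\phi_i\mapsto\eta(\phi_i)\,\epsilon(\frac12,\phi_i)$. This shift removes all root numbers from the formulas below. Put
\[ z(\phi,\eta):=\det Y(-1)\prod_i\eta(\phi_i)^{m_i}. \]
Note that $z(T\oplus T^\vee,\eta)=\det T(-1)$ for any $T$ and $\eta$.

For a representation $\tau$ of $\GL(N,F)$, let $\tau\rtimes\pi_0$ be the normalized parabolic induction of $\chi_\psi\tau\boxtimes\pi_0$. The following facts come from \cite[\S1]{GS}, together with the correspondence for odd orthogonal groups. In (b) and (c), $\phi=T\oplus T^\vee\oplus\phi_0$ and $\tau$ has parameter $T$.
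\begin{itemize}
\item[(a)] Every irreducible genuine representation of $\Mp(W)$ is $\pi(\phi,\eta)$ for a unique pair $(\phi,\eta)$.
\item[(b)] If $\phi$ is bounded, then $\tau\rtimes\pi(\phi_0,\eta_0)$ is the multiplicity-free sum of the $\pi(\phi,\eta)$ with $\eta|_{I(\phi_0)}=\eta_0$.
\item[(c)] Suppose that $T|\cdot|^{-s}$ is bounded, where $s>0$ exceeds every exponent of $\phi_0$. Then $\pi(\phi,\eta)$ is the unique irreducible quotient of $\tau\rtimes\pi(\phi_0,\eta)$.
\item[(d)] The element $\tilde m(-1)$ acts on $\pi(\phi,\eta)$ by $z(\phi,\eta)\chi_\psi(\tilde m(-1))$.
\end{itemize}

\begin{theorem}[{\cite[Theorem 12.1]{GS}, \cite[Proposition 5.5.1]{Li}}]\label{thm:var}
For all $c\in F^\times$ we have
\[ \pi(\phi,\eta)\circ\alpha_c\simeq\pi(\phi\zeta_c,\eta^c),\qquad\eta^c(\phi_i\zeta_c):=(c,-1)^{d_i}\eta(\phi_i). \]
Replacing $\psi$ by $\psi(c\,\cdot)$ has the same effect on the labels.
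\end{theorem}

In \cite{Li} the parameter is bounded, and the character is multiplied by $(c,-1)^{d_i}\epsilon(\frac12,\phi_i)/\epsilon(\frac12,\phi_i\zeta_c)$. Our normalization turns this into the formula above. The general case follows from (c) and \eqref{eq:alpha}.

\subsection{A theorem of Gan--Ichino}
Let $\dot F$ be a number field, with a non-trivial character of $\A/\dot F$. The notation $\pi(\phi,\eta)$ and $z(\phi,\eta)$ also makes sense at the Archimedean places.

\begin{theorem}[{\cite[Theorems 1.1 and 1.4]{GI}}]\label{thm:GI}
Let $\dot\phi=\bigoplus_j\dot\phi_j$ be a sum of distinct cuspidal representations of general linear groups, all of symplectic type, of total degree $2n$. Choose $\eta_v\in\cS_{\dot\phi_v}^\vee$ for each place $v$, and suppose that
\begin{equation}\label{eq:GI}
\prod_v z(\dot\phi_{j,v},\eta_v)=1\quad\text{for every }j.
\end{equation}
Then $\bigotimes_v\pi(\dot\phi_v,\eta_v)$ has multiplicity one in the genuine discrete spectrum of $\Mp(2n,\A)$.
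\end{theorem}

Here $\eta_v$ is restricted to $I(\dot\phi_{j,v})$. Condition \eqref{eq:GI} is the root number condition of \cite{GI} in our normalization, since $\epsilon(\frac12,Y\oplus Y^\vee)=\det Y(-1)$.

\section{Construction of L-packets}\label{sec:packets}
By (d), the irreducible genuine representations of $H$ are the $\chi\gamma\boxtimes\pi(\phi,\eta)$ with $\chi(-1)=z(\phi,\eta)$. For an irreducible genuine representation $\pi$ of $\Mp(W)$, put
\[ \Gamma_\pi:=\{c\in\Gamma:\pi\circ\alpha_c\simeq\pi\}. \]
Theorem \ref{thm:var} computes this group.

\subsection{Odd rank}
Let $\Phi:\LL_F\to\GSp(2n,\CC)$ be an L-parameter whose similitude character is trivial on $-1$. That character is then a square $\chi^2$. So $\Phi=\phi\chi$ with $\phi$ symplectic, and $(\phi,\chi)$ is unique up to replacing it by $(\phi\zeta_c,\chi\zeta_c)$.

The group $\cS_\Phi:=\pi_0(Z_{\Sp(2n,\CC)}(\Phi))=\cS_\phi$ has a basis indexed by the summands $\phi_i\chi$ of $\Phi$. Neither this basis nor the sign $s(\Phi):=\det(Y\chi)(-1)$ depends on the choices.

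\begin{theorem}\label{thm:odd}
Let $n$ be odd. For $\Phi=\phi\chi$ as above and $\xi\in\cS_\Phi^\vee$ with $\xi(-1)=s(\Phi)$, put
\[ \Pi(\Phi,\xi):=\Ind_H^{\GMp(W)}\bigl(\chi\gamma\boxtimes\pi(\phi,\eta)\bigr),\qquad\eta(\phi_i):=\chi(-1)^{d_i}\xi(\phi_i\chi). \]
This is a bijection from such pairs $(\Phi,\xi)$ onto the irreducible genuine representations of $\GMp(W)$. The restriction of $\Pi(\Phi,\xi)$ to $\Mp(W)$ is $\bigoplus_{c\in\Gamma}\pi(\phi\zeta_c,\eta^c)$.
\end{theorem}
\begin{proof}
By \eqref{eq:center}, $\Gamma$ acts freely on the irreducible genuine representations of $H$. Hence induction identifies the set of orbits with the genuine dual of $\GMp(W)$, as observed in \cite{Sz}. By Theorem \ref{thm:var}, the action is
\[ (\chi,\phi,\eta)\mapsto(\chi\zeta_c,\phi\zeta_c,\eta^c). \]
The factors $(c,-1)^{d_i}$ cancel in $\xi$, so $(\Phi,\xi)$ is a complete invariant of the orbit. Since $\sum_im_id_i=n-\dim Y$, we have $z(\phi,\eta)=\xi(-1)s(\Phi)\chi(-1)^n$. The condition $\chi(-1)=z(\phi,\eta)$ therefore reads $\xi(-1)=s(\Phi)$.
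\end{proof}

If $\Phi$ is discrete, then $Y=0$. Its packet is then dual to $\cS_\Phi/\langle-1\rangle=\pi_0(Z_{\GSp(2n,\CC)}(\Phi))$, as in the linear case.

\subsection{Even rank}\label{sec:even}
\emph{From now on $n$ is even.} By \eqref{eq:center}, $\tilde Z$ is central.

\begin{definition}
Let $\bar\phi:\LL_F\to\PSp(2n,\CC)$ be an L-parameter and $\chi$ a character of $F^\times$. The packet $\Pi_{\bar\phi,\chi}$ is the set of irreducible representations of $\GMp(W)$ with central character $\chi\gamma$ that contain some $\pi(\phi,\eta)$ with $\phi$ a lift of $\bar\phi$.
\end{definition}

The lifts of $\bar\phi$, if there are any, form one orbit under twisting by $\Gamma$. By Theorem \ref{thm:var}, the packets are finite and form a partition of the genuine dual of $\GMp(W)$. This holds for every $p$.

For $c\in F^\times$ with class in $\Gamma_\pi$, choose an operator $A_c$ on the space of $\pi$ such that $A_c\pi(x)A_c^{-1}=\pi(\alpha_cx)$. Since the $\alpha_c$ commute, Schur's lemma gives scalars $\kappa_\pi(a,b)$ with
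\[ A_aA_b=\kappa_\pi(a,b)\,A_bA_a. \]
They are bimultiplicative and alternating. We may take $A_{x^2}=\pi(\tilde m(x))^{-1}$, so \eqref{eq:alpha} gives $\kappa_\pi(x^2,b)=(b,x)^n=1$. Thus $\kappa_\pi$ is an alternating form on $\Gamma_\pi$. In particular it is trivial on cyclic subgroups. All this is also valid over Archimedean fields.

\begin{proposition}\label{prop:Clifford}
Let $\pi=\pi(\phi,\eta)$ with $z(\phi,\eta)=\chi(-1)$, and let $R_\pi$ be the radical of $\kappa_\pi$. Exactly $|R_\pi|$ members of $\Pi_{\bar\phi,\chi}$ contain $\pi$. The characters of $\Gamma$ permute them transitively by twisting, with stabilizer the annihilator of $R_\pi$. Each of them restricts to
\[ [\Gamma_\pi:R_\pi]^{1/2}\bigoplus_{c\in\Gamma/\Gamma_\pi}\pi\circ\alpha_c. \]
\end{proposition}
\begin{proof}
By Clifford theory for $H\subset\GMp(W)$, these members correspond to the simple modules over a twisted group algebra of $\Gamma_\pi$. Since the $g_c$ commute in $\GMp(W)$, the commutator pairing of this algebra is $\kappa_\pi$. Such an algebra is a product of $|R_\pi|$ matrix algebras of equal size, which the characters of $\Gamma_\pi$ permute as stated.
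\end{proof}

\section{Commutators and parabolic induction}\label{sec:induction}
In \S\S\ref{sec:induction}--\ref{sec:formula} we assume that $p$ is odd, so that $|\Gamma|=4$. We call $\pi$ \emph{invariant} if $\Gamma_\pi=\Gamma$. In that case put
\[ \kappa(\pi):=\kappa_\pi(a,b)\in\{\pm1\}, \]
where $a,b$ is any basis of $\Gamma$. For $W=0$ we have $\kappa=1$. If $\pi$ is not invariant, then $\kappa_\pi$ is trivial.

\subsection{Stable inducing data}
Consider a standard Levi subgroup $\GL(N)\times\Sp(W_0)$ with $N$ even. Let $\pi_0$ be an invariant representation of $\Mp(W_0)$, with operators $B_c$ as in \S\ref{sec:even}. For a representation $\tau$ of $\GL(N,F)$ on a space $V$, realize $I(\tau):=\tau\rtimes\pi_0$ in functions with values in $V\otimes\pi_0$. All twists of $\tau$ act on the same $V$, and operators on $V$ act pointwise on functions. By \eqref{eq:alpha}, the formula
\[ (U_cf)(x):=(1\otimes B_c)\,f(\alpha_c^{-1}x) \]
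defines a bijection $U_c:I(\tau)\to I(\tau\zeta_c)$, which intertwines the action of $x$ with that of $\alpha_cx$. It commutes with operators on $V$, and
\begin{equation}\label{eq:U}
U_aU_b=\kappa(\pi_0)\,U_bU_a.
\end{equation}

\begin{lemma}\label{lem:stable}
Let $\pi=\pi(\phi,\eta)$ be invariant. Suppose that $\phi=T\oplus T^\vee\oplus\phi_0$, where $T$ is $\Gamma$-stable and $\phi_0$ is bounded. Then $\pi_0:=\pi(\phi_0,\eta|_{I(\phi_0)})$ is invariant and $\kappa(\pi)=\kappa(\pi_0)$.
\end{lemma}
\begin{proof}
Invariance follows from Theorem \ref{thm:var}. Decompose $T$ according to exponents, and replace the parts of negative exponent by their duals. Each part is $\Gamma$-stable. Removing them one at a time, it suffices to treat the situations (b) and (c) of \S\ref{sec:LLC}.

There $\tau$ is generic. Let $t_c:\tau\zeta_c\to\tau$ be the isomorphism that preserves a fixed Whittaker functional. Then $t_at_b$ and $t_bt_a$ are isomorphisms $\tau\zeta_{ab}\to\tau$ preserving it, so they are equal. By \eqref{eq:U}, the operators $t_cU_c$ on $I(\tau)$ have commutator $\kappa(\pi_0)$. Now $\pi$ is either an isotypic component of $I(\tau)$ or its unique irreducible quotient. In both cases $t_cU_c$ induces an operator $A_c$ on $\pi$.
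\end{proof}

\subsection{A change of sign}
Let $a\in\Gamma$ be non-trivial with $(a,-1)=1$. Then $\zeta_a=\mu^2$ for a character $\mu$ of order $4$. Put
\[ \Lambda_a:=\bigoplus_{c\in\Gamma}\mu\zeta_c. \]

\begin{lemma}\label{lem:sign}
Let $\pi_0=\pi(\phi_0,\eta)$ be invariant, with $\phi_0$ bounded. Then $\pi:=\pi(\Lambda_a\oplus\phi_0,\eta)$ is invariant and $\kappa(\pi)=-\kappa(\pi_0)$.
\end{lemma}
\begin{proof}
Complete $a$ to a basis $a,b$ of $\Gamma$. Since $(a,a)=1$ and the Hilbert symbol is non-degenerate, $(a,b)=-1$. Let $\tau$ be the principal series of $\GL(2,F)$ with parameter $T=\mu\oplus\mu\zeta_b$. Its central character is $\zeta_{ab}$. We have $\Lambda_a=T\oplus T^\vee$, so $\pi=I(\tau)$ by (b). Choose an isomorphism $t:\tau\zeta_b\to\tau$ and put $A_b:=tU_b$.

To construct $A_a$ we need an intertwining operator. For $i=1,2$, let $x_{\pm i}(u)$ be the canonical lifts of the long root subgroups attached to the two coordinates of $\GL(2)$. Put
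\[ w_i(u):=x_i(u)x_{-i}(-u^{-1})x_i(u),\qquad h_i(u):=w_i(u)w_i(1)^{-1},\qquad w:=w_1(1)w_2(1). \]
The element $w$ commutes with $\Mp(W_0)$. It carries $\chi_\psi\tau'$ to $\chi_\psi\tau'^w$, where $\tau'^w(g):=\tau'({}^tg^{-1})$. For a twist $\tau'$ of $\tau$ by a quadratic character, let $M:I(\tau')\to I(\tau'^w)$ be the leading Laurent coefficient at $s=0$ of the operator
\[ (M_sf)(x)=\int f(w^{-1}ux)\,du \]
on $I(\tau'|\det|^s)$, the integral being over the unipotent radical.

Let $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. From ${}^tg^{-1}=(\det g)^{-1}JgJ^{-1}$ we get
\[ (\tau\zeta_a)^w(g)=\tau(J)\,(\tau\zeta_b)(g)\,\tau(J)^{-1}. \]
So $t':=t\,\tau(J)^{-1}$ is an isomorphism $(\tau\zeta_a)^w\to\tau$, and we may take $A_a:=t'MU_a$. The operators $t$ and $t'$ commute, because $\det J=1$. They also commute with $M$ and the $U_c$.

It remains to compare $MU_b$ with $U_bM$. We have
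\[ \alpha_b^{-1}(w)=w_1(b')w_2(b')=h_1(b')h_2(b')\,w, \]
where $b'=b^{\pm1}$. The values $\chi_\psi(h_1(b'))$ and $\chi_\psi(h_2(b'))$ are the same ratio of Weil indices, whose square is $(b,-1)$. Therefore $h_1(b')h_2(b')$ acts on $\chi_\psi\tau'$ and on $\chi_\psi\tau'^w$ by
\[ (b,-1)\,\zeta_{ab}(b)=(b,b)(ab,b)=(a,b)=-1. \]
A change of variables in the integral now gives $M_sU_b=-|b|^{\ell(s)}U_bM_s$, for a real affine function $\ell$. Hence $MU_b$ is a negative real multiple of $U_bM$. By \eqref{eq:U}, $\kappa(\pi)$ is a negative real multiple of $\kappa(\pi_0)$. Both are signs, so $\kappa(\pi)=-\kappa(\pi_0)$.
\end{proof}

\section{The commutator formula}\label{sec:formula}
\subsection{Parameters of invariant representations}
Let $K$ be the biquadratic extension of $F$, and let $\sigma\in\Gal(K/F)$. A representation $\theta$ of $\LL_K$ is called \emph{$\sigma$-symplectic} if it is symplectic when $\sigma=1$, and conjugate-symplectic relative to $K/K^\sigma$ when $\sigma\neq1$. See \cite[\S3]{GGP}. In either case $\Ind_K^F\theta$ is symplectic and $\Gamma$-stable. Put
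\[ e_\sigma:=\begin{cases}1,&\sigma=1\text{ or }K^\sigma=F(\sqrt{-1}),\\-1,&\text{otherwise.}\end{cases} \]

If $q\equiv3\bmod4$, the extension $F(\sqrt{-1},\varpi^{1/4})/F$ is dihedral of order $8$. Let $\rho$ be the $2$-dimensional irreducible representation of its Galois group. It is orthogonal and $\Gamma$-stable, with $\det\rho=\zeta_{-1}$ and $\rho\otimes\rho=\bigoplus_{c\in\Gamma}\zeta_c$.

\begin{lemma}\label{lem:shape}
If $\pi(\phi,\eta)$ is invariant, then there is a decomposition
\begin{equation}\label{eq:shape}
\phi=T\oplus T^\vee\oplus\phi_0,\qquad\phi_0=\bigoplus_{\sigma\in\Gal(K/F)}\Ind_K^F\theta_\sigma\ \oplus\ \bigoplus_{k\in\mathcal K}\rho\otimes r(k),
\end{equation}
in which
\begin{itemize}
\item $T$ is $\Gamma$-stable, and $\phi_0$ is bounded and multiplicity-free;
\item each $\theta_\sigma$ is a sum of distinct irreducible $\sigma$-symplectic representations;
\item $\mathcal K$ is a finite set of even integers, empty if $q\equiv1\bmod4$.
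\end{itemize}
\end{lemma}
\begin{proof}
Group the irreducible summands of $\phi$ into $\Gamma$-orbits $O$. The members of $O$ have a common multiplicity $m_O$; let $\Sigma_O$ be their sum. For each pair of orbits $O\neq O^\vee$, put $m_O\Sigma_O$ into $T$ for one of the two. If $O=O^\vee$, put $\lfloor m_O/2\rfloor\Sigma_O$ into $T$. The remainder $\phi_0$ is the sum of the $\Sigma_O$ with $O=O^\vee$ and $m_O$ odd. These orbits contain no orthogonal representation, so each such $\Sigma_O$ is symplectic.

Take $\phi'$ in such an orbit. The commutant of $\phi'|_K$ has dimension at most $4$, so there are two cases.

\emph{Case 1: $\phi'|_K$ is multiplicity-free.} Then $\Sigma_O=\Ind_K^F\theta$ for any irreducible summand $\theta$ of $\phi'|_K$. The invariant bilinear forms on $\Sigma_O$ form the space $\bigoplus_\sigma\Hom(\theta^\sigma,\theta^\vee)$. Each summand has dimension at most one and is stable under transposition. Hence some non-zero summand consists of alternating forms. For that $\sigma$, the representation $\theta$ is $\sigma$-symplectic, and we put it into $\theta_\sigma$.

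\emph{Case 2: $\phi'|_K$ is twice an irreducible representation.} Then $O=\{\phi'\}$ and $\phi'$ is symplectic. Write $\phi'=\phi'_W\otimes r(k)$. Let $\rho'$ be a $2$-dimensional representation of $W_F$ lifting an embedding $\Gal(K/F)\to\mathrm{PGL}(2,\CC)$. The irreducible summands of $\phi'_W|_K$ and of $\rho'|_K$ do not extend to $W_F$. Their obstructions coincide, since $H^2(\Gal(K/F),\CC^\times)$ has order $2$. Hence $\phi'_W=\rho'\otimes\phi''$ with $\phi''|_K$ irreducible.

We claim that $\dim\phi''=1$. An irreducible representation of $W_F$ is induced from a representation of $p$-power dimension over a tame extension, and a tame extension of even degree contains a quadratic extension of $F$. Since $\phi''|_K$ is irreducible, $\dim\phi''$ must be odd. The self-duality of $\phi'_W$ shows that $\phi''^\vee$ is a twist of $\phi''$. By taking determinants, $\phi''$ is a twist of a self-dual representation. For odd $p$, an irreducible self-dual representation of odd dimension is a character \cite{Pr}. This proves the claim.

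So $\phi'_W$ is self-dual of dimension $2$, with projective image $(\Z/2)^2$. Its image is non-abelian of order $8$, and it is tamely ramified. The image of inertia is then cyclic of order $4$ and is inverted by Frobenius. Therefore $q\equiv3\bmod4$, and $\phi'_W$ is either $\rho$ or a symplectic twist of $\rho$. In the latter case $k=\frac12\dim\phi'$ is odd. Theorem \ref{thm:var} would then give $\eta^\varpi(\phi')=-\eta(\phi')$, contradicting invariance. Thus $\phi'=\rho\otimes r(k)$ with $k$ even.
\end{proof}

\begin{theorem}\label{thm:kappa}
Let $n$ be even and $p$ odd. Let $\pi=\pi(\phi,\eta)$ be invariant, with $\phi$ decomposed as in \eqref{eq:shape}. Then
\[ \kappa(\pi)=\prod_\sigma e_\sigma^{\dim\theta_\sigma}\cdot\prod_{k\in\mathcal K}\eta(\rho\otimes r(k)). \]
\end{theorem}

The proof is given in \S\ref{sec:proof}, after two lemmas on globalization.

\subsection{Globalization}
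\begin{lemma}\label{lem:field}
There exist a number field $\dot F$, elements $a,b\in\dot F^\times$ and places $v_0\neq v_1$ such that:
\begin{enumerate}
\item[(i)] $\dot F_{v_0}=\dot F_{v_1}=F$, and $a,b$ give the same basis of $\Gamma$ at both places;
\item[(ii)] $a=-1$ if $q\equiv3\bmod4$;
\item[(iii)] at every other place $v$, the subgroup of $\dot F_v^\times/\dot F_v^{\times2}$ generated by $a,b$ is cyclic, and $(a,-1)_v=(b,-1)_v=1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Start from a number field $F_0$ with a completion $F_{0,v}=F$, and from $a,b\in F_0^\times$ that generate $\Gamma$ and satisfy (ii). Condition (iii) fails at only finitely many places $w\neq v$. At each of them, some product of $a$ and $b$ is not a square. Choose a non-square $d\in F_0^\times$ that is a square at $v$ and lies in the square class of that product at each $w$.

Put $\dot F:=F_0(\sqrt d)$. The place $v$ splits into $v_0$ and $v_1$. Above $w$, the subgroup generated by $a,b$ becomes cyclic. The symbols become trivial as well, because $-1$ has norm $1$ in a quadratic extension. At the remaining places, (iii) is preserved under extension.
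\end{proof}

We shall use the following supply of local parameters. Let $E_0$ be a totally and tamely ramified extension of a local field of odd residual characteristic, and let $E/E_0$ be the unramified quadratic extension. There are admissible conjugate-symplectic characters of $E^\times$ of arbitrarily large conductor. Inducing them gives infinitely many irreducible symplectic representations of the Weil group of the base field, of dimension twice the degree of $E_0$. Each is induced from a conjugate-symplectic representation over the unramified quadratic extension of the base field.

The argument for the next lemma is that of \cite[Appendix A]{ILM} and \cite[\S3.6]{BP}.

\begin{lemma}\label{lem:global}
Let $L$ be a number field with an automorphism $\sigma$ of order at most $2$. Let $m\geq1$, with $m$ even if $\sigma=1$. Let $V$ be a finite set of finite places of $L^\sigma$, each having a single place of $L$ above it. For $v\in V$, let $\theta_v$ be an $m$-dimensional representation of $\LL_{L_v}$ of one of the following kinds:
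\begin{enumerate}
\item[(i)] a sum of distinct irreducible $\sigma$-symplectic representations;
\item[(ii)] $U\oplus U^{\vee\sigma}\oplus\theta^\flat$, where $\theta^\flat$ is zero or an irreducible $\sigma$-symplectic representation of the Weil group, and $U$ is a sum of unitary characters. The characters in $U\oplus U^{\vee\sigma}$ are required to have distinct restrictions to inertia, not occurring in $\theta^\flat$.
\end{enumerate}
Then there is a cuspidal representation $\dot\theta$ of $\GL(m,\A_L)$, of $\sigma$-symplectic type, with the following local parameters at $v\in V$. In case (i), $\dot\theta_v=\theta_v$. In case (ii), $\dot\theta_v$ is obtained from $\theta_v$ by unramified twists of the characters in $U$.
\end{lemma}
\begin{proof}
Let $R$ be the split $\SO(m+1)$ over $L$ if $\sigma=1$, and the quasi-split unitary group of degree $m$ for $L/L^\sigma$ otherwise. We identify $\sigma$-symplectic parameters with parameters of $R$. For odd $m$ this involves a twist by a fixed conjugate-symplectic Hecke character.

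Choose $\pi_v$ in the packet of $\theta_v$ for each $v\in V$. Take one more finite place $u$, not split in $L$, and a supercuspidal representation $\pi_u$ whose parameter is irreducible on the Weil group.

Consider the Poincar\'e series of test functions $\bigotimes_vf_v$ on the ad\`elic group, where $f_u$ is a matrix coefficient of $\pi_u$. They are cuspidal and $\pi_u$-isotypic. Let $g$ range over a given compact subset of $R_V:=\prod_{v\in V}R(L^\sigma_v)$. If the support at one further place is small enough, only the identity contributes to the inner product of such a series with its translate by $g$. So the $\pi_u$-isotypic cuspidal spectrum weakly contains $L^2(R_V)$. Consequently the tempered representation $\bigotimes_{v\in V}\pi_v$ is a limit, in the Fell topology, of $V$-components of cuspidal representations $\Pi^{(l)}$ with $\Pi^{(l)}_u=\pi_u$.

Each $\Pi^{(l)}$ has an Arthur parameter by \cite[Theorem 1.5.2]{Ar} and \cite[Theorem 2.5.2]{Mok}. The semisimplified L-parameter is constant on local Arthur packets and is compatible with parabolic induction \cite{Moe}. At $u$ it is irreducible. Hence the Arthur parameter is a single cuspidal representation $\dot\theta^{(l)}$ of $\GL(m,\A_L)$. Its local exponents are at most $\frac12-\frac1{m^2+1}$ in absolute value \cite{MS}.

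In case (ii), $\Pi^{(l)}_v$ lies in the Bernstein component of $\pi_v$ for large $l$. Its semisimplified parameter then has the required form. No two of its constituents differ by an unramified twist, so $\dot\theta^{(l)}_v$ is trivial on $\mathrm{SL}(2,\CC)$.

In case (i), pass to a subsequence for which $\Pi^{(l)}_v$ is a subquotient of the representation induced from $\delta_{\lambda_l}$. Here $\delta$ is a fixed discrete series of a Levi subgroup, and $\lambda_l\to\lambda$. The coordinates of $\operatorname{Re}\lambda$ have absolute value less than $\frac12$, and $\pi_v$ is a subquotient of the representation induced from $\delta_\lambda$. The cuspidal supports of $\pi_v$ and of $\delta$ have half-integral exponents, so $\operatorname{Re}\lambda=0$. Since $\pi_v$ is a discrete series, the Levi subgroup is $R$ itself. Thus $\Pi^{(l)}_v=\pi_v$ and $\dot\theta^{(l)}_v=\theta_v$.
\end{proof}

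\subsection{Proof of Theorem \ref{thm:kappa}}\label{sec:proof}
By Lemma \ref{lem:stable} we may assume $\phi=\phi_0$. Put
\[ \theta_*:=\bigoplus_{k\in\mathcal K}r(k),\qquad y:=\prod_{k\in\mathcal K}\eta(\rho\otimes r(k)). \]
The index $j$ runs over those symbols $*$ and $\sigma$ for which $\theta_j\neq0$. Take $\dot F,a,b,v_0,v_1$ from Lemma \ref{lem:field}. Put $\dot K:=\dot F(\sqrt a,\sqrt b)$, so that $\Gal(\dot K/\dot F)=\Gal(K/F)$. Fix a global additive character. Since $\pi$ is invariant, its label does not depend on the additive character, by Theorem \ref{thm:var}.

\medskip\noindent\textbf{Step 1: parameters at $v_1$.}
We first define tamely ramified representations $\theta_j^\flat$.
\begin{itemize}
\item If $\dim\theta_\sigma$ is even, put $\theta_\sigma^\flat:=0$.
\item If $\dim\theta_\sigma$ is odd and $e_\sigma=-1$, choose a non-trivial $c\in\Gamma$ with $(c,-1)=1$ and $F(\sqrt c)\neq K^\sigma$. For $q\equiv3\bmod4$ this is $c=-1$. Put $\theta^\flat_\sigma:=\mu|_K$, where $\mu^2=\zeta_c$. Then $\Ind_K^F\theta_\sigma^\flat=\Lambda_c$.
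\item If $\dim\theta_\sigma$ is odd and $e_\sigma=1$, then $K^\sigma=F(\sqrt{-1})$. Let $\theta^\flat_\sigma$ be the character occurring in $\rho|_K$. Then $\Ind_K^F\theta^\flat_\sigma=\rho\oplus\rho$.
\item If $y=1$, put $\theta_*^\flat:=0$. If $y=-1$, put $\theta_*^\flat:=\rho\mu$, where $\mu^2=\zeta_{-1}$. This is symplectic, and $\rho\otimes\theta^\flat_*=\Lambda_{-1}$.
\end{itemize}
In the second and third cases, $\theta_\sigma^\flat=\nu\circ N_{K/K^\sigma}$ for a character $\nu$ whose square is the quadratic character of $K/K^\sigma$. Here $\nu=\mu|_{K^\sigma}$ in the second case, and $\rho=\Ind_{K^\sigma}^F\nu$ in the third. Hence $\theta_\sigma^\flat$ is $\sigma$-symplectic.

Complete $\theta_j^\flat$ to a representation $U_j\oplus U_j^{\vee\sigma}\oplus\theta_j^\flat$ of dimension $\dim\theta_j$, where $\sigma=1$ for $j=*$. For $U_j$ we use unitary characters $\omega_i$ of $W_F$, restricted to $W_K$ if $j\neq*$. We choose them so that the $\omega_i^{\pm1}$ are non-trivial and pairwise distinct on wild inertia.

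\medskip\noindent\textbf{Step 2: the global parameter.}
We construct cuspidal representations $\dot\phi_j$ one after another, beginning with $j=*$. Each time we apply Lemma \ref{lem:global}, prescribing $\theta_j$ at $v_0$ and the parameter of Step 1 at $v_1$.

For $j=*$ we take $L=\dot F$, and get $\dot\theta_*$. Here $a=-1$. Let $\dot\rho$ be the $2$-dimensional irreducible representation of $\Gal(\dot F(\sqrt{-1},b^{1/4})/\dot F)$. It is orthogonal with determinant $\zeta_{-1}$, and its components at $v_0$ and $v_1$ are $\rho$. Since $\dot\rho$ is induced from a character, quadratic base change and automorphic induction \cite{AC,He} give an automorphic representation
\[ \dot\phi_*:=\dot\rho\boxtimes\dot\theta_*. \]
It is cuspidal provided that $\dot\theta_*$ is not fixed by $\zeta_a$, $\zeta_b$ or $\zeta_{ab}$. This holds, as one sees at $v_0$.

For $j=\sigma$ we take $L=\dot K$, and impose one more condition. Choose a new finite place $u_\sigma$ of $\dot F$, prime to $2\dim\theta_\sigma$ and unramified in $\dot K$, with Frobenius element $\sigma$. At the places of $\dot K$ above $u_\sigma$, prescribe irreducible $\sigma$-symplectic representations of the Weil group. We require their inductions to $\dot F_{u_\sigma}$ to be irreducible, pairwise distinct, and absent from the local components of the $\dot\phi_j$ already constructed. This is possible by the paragraph preceding Lemma \ref{lem:global}. Let $\dot\phi_\sigma$ be the automorphic induction of $\dot\theta_\sigma$ to $\dot F$. The condition at $u_\sigma$ shows that no non-trivial element of $\Gal(\dot K/\dot F)$ fixes $\dot\theta_\sigma$, so $\dot\phi_\sigma$ is cuspidal.

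All the $\dot\phi_j$ are self-dual and fixed by $\zeta_a$ and $\zeta_b$. Each has a local parameter, at $v_0$ or at $u_\sigma$, that is a sum of distinct irreducible symplectic representations and hence is not orthogonal. So $\dot\phi_j$ is of symplectic type \cite[Theorem 1.4.2]{Ar}. The $\dot\phi_j$ are distinct, because $\phi$ is multiplicity-free. Put $\dot\phi:=\bigoplus_j\dot\phi_j$, so that $\dot\phi_{v_0}=\phi$.

\medskip\noindent\textbf{Step 3: the local representations.}
Put $\eta_{v_0}:=\eta$ and, for the moment, $\eta_v:=1$ for $v\neq v_0$. Let $\pi_v:=\pi(\dot\phi_v,\eta_v)$.

The parameter $\dot\phi_{v_1}$ is the sum of $T_1\oplus T_1^\vee$, with $T_1$ $\Gamma$-stable, and of several representations $\Lambda_c$. There is one $\Lambda_c$ for each $\sigma$ with $e_\sigma^{\dim\theta_\sigma}=-1$, and one more if $y=-1$. By the choice of the $\omega_i$, we have $I(\dot\phi_{v_1})=\emptyset$. Thus $\pi_{v_1}$ is invariant, and Lemmas \ref{lem:stable} and \ref{lem:sign} give
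\begin{equation}\label{eq:v1}
\kappa(\pi_{v_1})=y\prod_\sigma e_\sigma^{\dim\theta_\sigma}.
\end{equation}

At every other place $v\neq v_0$, the representation $\pi_v$ is also fixed by $\alpha_a$ and $\alpha_b$. For finite $v$ this follows from Theorem \ref{thm:var} and Lemma \ref{lem:field} (iii). For Archimedean $v$, the elements $a$ and $b$ are squares.

\medskip\noindent\textbf{Step 4: the sign conditions.}
We first check \eqref{eq:GI} for $j=*$. The factor at $v_0$ is $y$. At $v_1$, the part $\rho\otimes(U_*\oplus U_*^\vee)$ contributes a power of $\det\rho(-1)=1$. The part $\Lambda_{-1}$, which is present if $y=-1$, contributes $\det(\mu\oplus\mu\zeta_\varpi)(-1)=-1$. So the factor at $v_1$ is $y$ as well.

At any other place, $\dot\rho_v$ has cyclic projective image and is therefore a sum of two characters. They are either mutually inverse or both quadratic.
\begin{itemize}
\item If $\dot\rho_v=\nu\oplus\nu^{-1}$, the factor is $\det(\dot\theta_{*,v}\,\nu)(-1)$. This equals $1$, since $\dot\theta_{*,v}$ has even dimension and trivial determinant.
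\item If both are quadratic, let $Y$ be attached to $\dot\theta_{*,v}$ as in \S\ref{sec:LLC}. The factor is $\det(\dot\rho_v\otimes Y)(-1)=(-1,-1)_v^{\dim Y}$. This equals $1$ by Lemma \ref{lem:field} (iii).
\end{itemize}
Hence \eqref{eq:GI} holds for $j=*$.

Now go through the $\sigma$ in the order of Step 2. If \eqref{eq:GI} fails for $\dot\phi_\sigma$, change the value of $\eta_{u_\sigma}$ on one irreducible summand of $\dot\phi_{\sigma,u_\sigma}$. This corrects \eqref{eq:GI} for $\dot\phi_\sigma$ and does not affect the earlier $\dot\phi_j$. The summand is fixed by $\zeta_a$ and $\zeta_b$, being induced from the completion of $\dot K$. So $\pi_{u_\sigma}$ remains fixed by $\alpha_a$ and $\alpha_b$.

\medskip\noindent\textbf{Step 5: the product formula.}
By Theorem \ref{thm:GI}, $\dot\pi:=\bigotimes_v\pi_v$ has multiplicity one in the discrete spectrum. The automorphisms $\alpha_a$ and $\alpha_b$ of $\Mp(2n,\A)$ preserve the subgroup $\Sp(2n,\dot F)$, since its splitting is unique. They therefore act on the discrete spectrum by two commuting operators. By multiplicity one, these operators preserve the space of $\dot\pi$.

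By Schur's lemma, they are scalar multiples of $\bigotimes_vA_{a,v}$ and $\bigotimes_vA_{b,v}$, where almost all local operators are normalized to fix the spherical vector. Hence
\[ \prod_v\kappa_{\pi_v}(a,b)=1. \]
For $v\neq v_0,v_1$, the classes of $a$ and $b$ generate a cyclic group, so $\kappa_{\pi_v}(a,b)=1$. We conclude that $\kappa(\pi)=\kappa(\pi_{v_1})$, and \eqref{eq:v1} is the asserted formula. \qed

\section{Internal structure of the packets}\label{sec:structure}
\subsection{The twisted component group}
Here $n$ is even and $p$ is arbitrary. For $\phi:\LL_F\to\Sp(2n,\CC)$, put
\[ X_\phi:=\{c\in\Gamma:\phi\zeta_c\simeq\phi\},\qquad E_\phi:=\pi_0\bigl(\{s\in\Sp(2n,\CC):s\phi s^{-1}=\phi\zeta_c\text{ for some }c\}\bigr). \]
There is an exact sequence
\[ 1\to\cS_\phi\to E_\phi\to X_\phi\to1, \]
in which $X_\phi$ acts on $\cS_\phi$ by permuting $I(\phi)$.

Let $\lambda_c\in\cS_\phi^\vee$ be the character $\phi_i\mapsto(c,-1)^{d_i}$. It is $X_\phi$-invariant and multiplicative in $c$. Hence
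\[ c\cdot(t,x):=(t\lambda_c(x),\,c\cdot x) \]
makes $\hat\cS_\phi:=\CC^\times\times\cS_\phi$ into an $X_\phi$-module. Identify $\eta\in\cS_\phi^\vee$ with the genuine character $(t,x)\mapsto t\eta(x)$. The resulting action on genuine characters is $\eta\mapsto\eta^c$, as in Theorem \ref{thm:var}.

\begin{theorem}\label{thm:even}
Let $n$ be even, and assume that $p$ is odd or $|X_\phi|\leq2$. There is an extension $\hat E_\phi$ of $X_\phi$ by $\hat\cS_\phi$, with $\hat E_\phi/\CC^\times=E_\phi$, which has the following property.

For every $\chi$ there is a bijection $\Xi\mapsto\Pi(\Xi)$ onto $\Pi_{\bar\phi,\chi}$ from the set of irreducible genuine representations of $\hat E_\phi$ on which $-1\in\cS_\phi$ acts by $\chi(-1)\det Y(-1)$. It commutes with twisting by characters of $\Gamma$, and for all $\eta$,
\[ \dim\Hom_{\Mp(W)}\bigl(\Pi(\Xi),\pi(\phi,\eta)\bigr)=\dim\Hom_{\cS_\phi}(\Xi,\eta). \]
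\end{theorem}
\begin{proof}
By (d) and \eqref{eq:alpha}, we have $z(\phi,\eta^c)=z(\phi,\eta)$ for $c\in X_\phi$. This means that
\begin{equation}\label{eq:lambda}
\lambda_c(-1)=1.
\end{equation}

\emph{Existence of an extension.} We must lift the class of $E_\phi$ from $H^2(X_\phi,\cS_\phi)$ to $H^2(X_\phi,\hat\cS_\phi)$. The obstruction lies in $H^3(X_\phi,\CC^\times)$. For $X_\phi=(\Z/2)^2$, this group is the space of quadratic forms on $X_\phi$ with values in $\Z/2$, so it is detected on subgroups of order $2$. It therefore suffices to treat a subgroup $\{1,c\}$. There the class lifts if $\lambda_c(s^2)=1$ for some $s\in E_\phi$ above $c$.

Choose $s$ separately on the isotypic components of $\phi$. On two symplectic components exchanged by $\zeta_c$, we can arrange $s^2=1$; their contributions to $\lambda_c(-1)$ cancel. If $\phi_i\zeta_c\simeq\phi_i$, take $s=s_i\otimes1$ on $m_i\phi_i$, where $s_i$ is symplectic and $s_i^2=\pm1$. If $s_i^2=1$, the two eigenspaces of $s_i$ are symplectic and of equal dimension, so $d_i$ is even. The non-symplectic components do not contribute to $\cS_\phi$. Altogether $\lambda_c(s^2)=\lambda_c(-1)$, which is $1$ by \eqref{eq:lambda}.

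\emph{Choice of the extension.} The stabilizer of $\eta$ in $X_\phi$ is $\Gamma_\pi$, where $\pi=\pi(\phi,\eta)$. It carries the commutator pairing
\[ \hat\kappa_\eta(a,b):=\eta([\hat s_a,\hat s_b]), \]
where $\hat s_c\in\hat E_\phi$ lies above $c$. We want $\hat\kappa_\eta=\kappa_\pi$ for all $\eta$. Both sides are trivial when $\Gamma_\pi$ is cyclic. So assume that $p$ is odd and that some $\pi(\phi,\eta)$ is invariant.

Choose $s_a,s_b\in\Sp(2n,\CC)$ compatibly with the decomposition \eqref{eq:shape}:
\begin{itemize}
\item on $T\oplus T^\vee$ they act through $\GL(T)$, so their commutator lies in the connected group $\operatorname{Aut}(T)$;
\item on $\Ind_K^F\theta_\sigma$ they act by scalars on the four conjugates of $\theta_\sigma$, so they commute;
\item on $\rho\otimes r(k)$ they act through the image of $\rho$, so they anticommute.
\end{itemize}
Thus the image of $[\hat s_a,\hat s_b]$ in $\cS_\phi$ is the product of the basis elements indexed by $\rho\otimes r(k)$, for $k\in\mathcal K$. It follows that
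\[ \hat\kappa_\eta(a,b)=e\prod_{k\in\mathcal K}\eta(\rho\otimes r(k)) \]
for all invariant $\eta$, with a sign $e$ independent of $\eta$. Multiplying the class of $\hat E_\phi$ by the non-trivial element of $H^2(\Gamma,\CC^\times)$ changes $e$ into $-e$. We choose the class for which $e=\prod_\sigma e_\sigma^{\dim\theta_\sigma}$. Then $\hat\kappa_\eta=\kappa_\pi$ for all $\eta$, by Theorem \ref{thm:kappa}.

\emph{The bijection.} Apply Clifford theory to $\hat\cS_\phi\subset\hat E_\phi$ and compare with Proposition \ref{prop:Clifford}. On both sides, the irreducible representations are partitioned according to the $X_\phi$-orbits of the $\eta$ with $z(\phi,\eta)=\chi(-1)$. For each orbit, the stabilizers and the commutator pairings agree. So the two sets of representations are isomorphic homogeneous spaces under the characters of $\Gamma$. In both, the multiplicity is $[\Gamma_\pi:R_\pi]^{1/2}$ on the orbit and zero outside it. Any equivariant bijection has the required properties.
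\end{proof}

For each orbit, the bijection is determined up to twisting by a character of $\Gamma$. We do not single out a choice.

\subsection{Examples and remarks}
\begin{corollary}\label{cor:fail}
Suppose that either
\begin{enumerate}
\item[(i)] $n\geq2$ is even and $-1\notin F^{\times2}$, or
\item[(ii)] $n=2$ and $p$ is odd.
\end{enumerate}
Then there is a discrete parameter $\phi$ such that $E_\phi$ is abelian of order $2^{n+1}$ and $|\Pi_{\bar\phi,\chi}|=2^{n-2}$ for every $\chi$. In particular, the packet is not in bijection with the irreducible representations of $E_\phi$ having a given sign at $-1$, whichever sign is chosen.
\end{corollary}
\begin{proof}
(i) Choose $c$ with $(c,-1)=-1$ and put $L:=F(\sqrt c)$. Take conjugate-symplectic characters $\theta_1,\dots,\theta_n$ of $L^\times$ such that the $2n$ characters $\theta_i^{\pm2}$ are distinct. Put $\phi:=\bigoplus_i\Ind_L^F\theta_i$.

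Then $X_\phi=\{1,c\}$. The group $E_\phi$ is generated by $\cS_\phi=\{\pm1\}^n$ and by the element acting as $\operatorname{diag}(\sqrt{-1},-\sqrt{-1})$ on every summand, so it is abelian. By Theorem \ref{thm:var}, $\eta^c=-\eta$. Hence $X_\phi$ acts freely on the $2^{n-1}$ characters $\eta$ with $z(\phi,\eta)=\chi(-1)$. Each orbit gives one member of the packet, by Proposition \ref{prop:Clifford}.

(ii) Choose $\sigma$ with $e_\sigma=-1$, and a $\sigma$-symplectic character $\theta$ of $K^\times$ with four distinct Galois conjugates. Then $\phi:=\Ind_K^F\theta$ is irreducible, and $E_\phi$ consists of eight diagonal matrices. Exactly one $\eta$ satisfies $z(\phi,\eta)=\chi(-1)$. The representation $\pi=\pi(\phi,\eta)$ is invariant by Theorem \ref{thm:var}, and $\kappa(\pi)=-1$ by Theorem \ref{thm:kappa}. So the packet has a single member, whose restriction is $\pi\oplus\pi$.
\end{proof}

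The two examples show the two sources of the cocycle. The first comes from the sign $(c,-1)^{d_i}$ in Theorem \ref{thm:var}. The second comes from the commutator, and is present even when $-1$ is a square.

\begin{remark}\label{rem:GSS}
In example (i), every member of the packet contains both $\pi(\phi,\eta)$ and $\pi(\phi,-\eta)$ for some $\eta$. These two are distinct, and they have the same parameter and the same central character.

The formula of \cite[Conjecture 1.3 (ii)]{GSS} computes multiplicities by pairing the labels of the two representations inside the component group of $\bar\phi$. That group is abelian here. For a given representation of $\GMp(W)$, the formula therefore allows only one label for each parameter of $\Mp(W)$. Hence it fails for every labeling that separates the members of a packet of $\Mp(W)$ with equal central characters. Theorem \ref{thm:even} gives a corrected formula.
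\end{remark}

\begin{remark}\label{rem:two}
For $p=2$, Theorem \ref{thm:odd} and Proposition \ref{prop:Clifford} hold as stated, but we have not determined $\kappa_\pi$ on non-cyclic stabilizers. The difficulty is Case 2 of Lemma \ref{lem:shape}. The factor $\phi''$ can then have even dimension and be self-dual only up to a character that is not a square. To globalize it by our method, one would need Lemma \ref{lem:global} for general spin groups.
\end{remark}

\end{document}
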